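\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\rL}{\mathrm L}
\newcommand{\LF}{\mathrm L(\mathbf F_\infty)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
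\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ri}{\mathrm i}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\newcommand{\wM}{\widetilde M}
\newcommand{\wN}{\widetilde N}

\begin{document}

\title{Free product von Neumann algebras up to finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kurosh-type theorem of Houdayer and Ueda from isomorphisms to bimodules of finite index, and we prove a converse. We consider free products, with respect to arbitrary faithful normal states, of factors of any type in a class containing all anti-freely decomposable factors. Every finite index bimodule between two such free products is induced from a matrix of finite index bimodules between the components. We determine exactly which matrices occur when the centralizers are large enough, for instance when two components on each side are not of type ${\rm III_1}$. This classifies these free products up to virtual isomorphism. We also obtain the classification for ergodic states, where the answer is different. As an application, we find type ${\rm III}_\lambda$ free products whose virtual isomorphism depends on the Galois conjugates of $\lambda$.
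\end{abstract}

\maketitle

\section{Introduction and statement of the Main Theorem}

Kurosh-type theorems for von Neumann algebras go back to Ozawa \cite{Oz}, who proved that a tracial free product of finitely many weakly exact, nonamenable, nonprime ${\rm II_1}$ factors determines its components. Other classes of components were reached by Ioana--Peterson--Popa \cite{IPP} and Peterson \cite{Pe}, and Asher \cite{As} allowed nontracial states. Houdayer and Ueda \cite{HU} then treated arbitrary states, arbitrary index sets and components of any type. Their components are the \emph{anti-freely decomposable} factors. These are the nonamenable factors with separable predual that (i) are not prime, or (ii) have property Gamma, or (iii) have a regular amenable finite subalgebra with expectation that contains its relative commutant, or (iv) are of type ${\rm II_1}$ and have a regular diffuse subalgebra with relative property (T). Further classes of ${\rm II_1}$ components were found in \cite{Dr,DKE,BCC,TY}.

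These theorems start from an isomorphism, possibly between amplifications. For groups, Kurosh's subgroup theorem also controls commensurability, and Alvarez--Gaboriau \cite{AG} proved a version for measure equivalence. For factors, commensurability means the existence of a bimodule of finite index. Rigidity for this relation is known for generalized Bernoulli crossed products \cite{Va}, and for tensor products and graph products over rigid graphs \cite{DV}. In this paper we prove it for free products of any type, together with a converse. We work with the following class of components.

\begin{definition}
A $\sigma$-finite nonamenable factor $P$ belongs to $\cC$ if some nonzero corner $P_0=zPz$ contains a diffuse finite subalgebra $S$ with expectation such that the following two conditions hold.
\begin{itemize}
\item[(S)] Either (a) $S'\cap P_0$ has no amenable direct summand; or (b) $S$ is amenable, $S'\cap P_0\subset S$ and the normalizer $\cN_{P_0}(S)''$ has no amenable direct summand; or (c) $\cN_{P_0}(S)''$ is finite and $S\subset\cN_{P_0}(S)''$ has relative property (T).
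\item[(G)] If a von Neumann algebra $S\subset Q\subset P_0$ contains $\cN_{P_0}(S_1)$ for every diffuse $S_1\subset Q$ with expectation in $P_0$, then $Q=P_0$.
\end{itemize}
\end{definition}

Every anti-freely decomposable factor belongs to $\cC$ (Proposition \ref{class}).

We need some terminology. Let $(P,\varphi)$ and $(Q,\psi)$ be factors with faithful normal states, $H$ a $P$-$Q$-bimodule, and $\cL(H)$ the commutant of the right action. A \emph{modular structure} on $H$ is a continuous one-parameter unitary group $U$ such that
$$U_t(x\xi y)=\sigma^\varphi_t(x)\,U_t(\xi)\,\sigma^\psi_t(y).$$
We then call $H$ \emph{equivariant}. A nonzero vector with $U_t\xi=\lambda^{\ri t}\xi$ is an \emph{eigenvector} with eigenvalue $\lambda>0$. A modular structure amounts to an operator valued weight $T_H:\cL(H)\to P$ (see Section \ref{prelim}). We put
$$d(H)=T_H(1)\in[0,\infty],\qquad \Ind(H)=d(H)\,d(\overline H).$$
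For traces and $U=1$, the numbers $d(H)$ and $d(\overline H)$ are the right and left dimensions of $H$. A bimodule has \emph{finite index} if both numbers are finite for some modular structure. This does not depend on the states. The factors $P$ and $Q$ are \emph{virtually isomorphic} if there is a nonzero $P$-$Q$-bimodule of finite index.

Now let $I,J$ be nonempty sets and $(M_i,\varphi_i)_{i\in I}$, $(N_j,\psi_j)_{j\in J}$ families of factors with faithful normal states. Put
\begin{equation}\label{setting}
(M,\varphi)=\ast_{i\in I}(M_i,\varphi_i)\ast F_M,\qquad (N,\psi)=\ast_{j\in J}(N_j,\psi_j)\ast F_N,
\end{equation}
where each of $F_M,F_N$ is $\C$ or a free product of diffuse amenable factors with arbitrary faithful normal states. For instance, $F_M$ may be $\LF$ with its trace \cite{Dy93}. The \emph{matrix} of an $M$-$N$-bimodule $H$ is the family $(H_{ij})$, where $H_{ij}$ is the orthogonal complement of the largest coarse $M_i$-$N_j$-subbimodule of $H$.

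Let $\Lambda_\varphi\subset\R^*_+$ be the group generated by the eigenvalues of the modular operators $\Delta_{\varphi_i}$, $i\in I$, and define $\Lambda_\psi$ likewise. Let $(K_{ij})$ be a family of equivariant $M_i$-$N_j$-bimodules. For a coset $c\in\R^*_+/\Lambda_\psi$, let $q_{ij}(c)$ be the projection onto the right submodule of $K_{ij}$ generated by the eigenvectors with eigenvalue in $c$.

\begin{definition}
The matrix $(K_{ij})$ is \emph{right balanced} if each $K_{ij}$ is generated by eigenvectors as a right module, and there is a nonzero, finitely supported, $\Lambda_\varphi$-invariant function $r:\R^*_+/\Lambda_\psi\to[0,\infty)$ such that
$$\sum_{j\in J}T_{K_{ij}}(q_{ij}(c))=r(c)1\qquad\text{for all $i$ and $c$}.$$
It is \emph{balanced} if both $(K_{ij})$ and its conjugate transpose $(\overline{K_{ij}})$ are right balanced.
\end{definition}

For traces, this reduces to asking that the right dimensions have constant row sums and the left dimensions have constant column sums (Remark \ref{tracial}).

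We call the decomposition of $M$ in \eqref{setting} \emph{stable} in each of the following two cases:
\begin{itemize}
\item $F_M=\LF$ with its trace;
\item $F_M=\C$, one of the centralizers $M_i^{\varphi_i}$ is diffuse and another one is different from $\C1$.
\end{itemize}

\begin{maintheorem}
Let $M$ and $N$ be as in \eqref{setting}, with all $M_i$ and $N_j$ in $\cC$.
\begin{enumerate}
\item Let $H$ be a nonzero equivariant $M$-$N$-bimodule with $\Ind(H)<\infty$. For every $i\in I$ and every $j\in J$ respectively,
\begin{align*}
{}_{M_i}H_N&\cong\bigoplus_{j\in J}H_{ij}\otimes_{N_j}\rL^2(N), & \sum_{j\in J}d(H_{ij})&=d(H),\\
{}_MH_{N_j}&\cong\bigoplus_{i\in I}\rL^2(M)\otimes_{M_i}H_{ij}, & \sum_{i\in I}d(\overline{H_{ij}})&=d(\overline H).
\end{align*}
In particular, each $M_i$ is virtually isomorphic to some $N_j$ and conversely, $|I|\le\Ind(H)|J|$ and $|J|\le\Ind(H)|I|$.

\item Assume that $M$ and $N$ have separable predual and that both decompositions are stable. A family of $M_i$-$N_j$-bimodules is isomorphic to the matrix of a nonzero finite index $M$-$N$-bimodule if and only if it admits modular structures making it balanced. Thus $M$ and $N$ are virtually isomorphic if and only if a balanced matrix exists.

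\item Assume that $F_M=F_N=\C$, that $|I|,|J|\ge2$, and that all $\varphi_i$ and $\psi_j$ are ergodic, that is, have trivial centralizer. Then $M$ and $N$ are virtually isomorphic if and only if there are a bijection $\alpha:I\to J$, a nonzero finite dimensional unitary representation $V$ of $\R$, and equivariant $M_i$-$N_{\alpha(i)}$-bimodules $K_i$ with the following property: the eigenvectors of $K_i$ span a copy of $V$, which generates $K_i$ both as a left and as a right module.
\end{enumerate}
\end{maintheorem}

The case $\Ind(H)=1$ of item (1) contains the Main Theorem of \cite{HU} (Remark \ref{indexone}). Only $\C$ and type ${\rm III_1}$ factors carry ergodic states \cite{Lo79}. Applying this to corners, we see that every faithful normal state on a diffuse factor not of type ${\rm III_1}$ has diffuse centralizer. So item (2) covers \emph{all} states once two components on each side are not of type ${\rm III_1}$. It also covers all components and all states after a free product with $\LF$. Item (3) shows that some hypothesis is needed in item (2) (Remark \ref{number}). For the decompositions that fall under neither item, we prove necessary conditions but no complete criterion.

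The balancing condition has arithmetic content in type ${\rm III}$.

\begin{corollary}
There are ${\rm II_1}$ factors $P,Q\in\cC$, with states $\varphi_\lambda,\psi_\lambda$ for $0<\lambda<1$, such that the type ${\rm III}_\lambda$ factors
$$M_\lambda(a,b)=(P,\varphi_\lambda)^{\ast a}\ast(Q,\psi_\lambda)^{\ast b}\qquad(a,b\ge1)$$
have the following property. If $a/b\ne a'/b'$, then $M_\lambda(a,b)$ and $M_\lambda(a',b')$ are virtually isomorphic if and only if $\lambda$ is algebraic and $\lambda^{-1}$ is not a Galois conjugate of $\lambda$.
\end{corollary}

For example, they are virtually isomorphic for $\lambda=1/2$, but not for $\lambda=1/\pi$ or $\lambda=2-\sqrt3$.

We now outline the proof. The only deformation/rigidity input consists of three theorems of \cite{HU}, recalled in the proof of Proposition \ref{seed}. They give the first decomposition in item (1), and the intrinsic description of $H_{ij}$ makes it agree with the second. Comparing the decompositions attached to two free copies of components then forces the modular structure to have many eigenvectors (Lemma \ref{eigen}). This is related to the rigidity of states discovered in \cite{HSV}, although the argument is different.

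For the converse, we build a commuting square of type ${\rm I}$ algebras and take an amalgamated free product over it. This method is due to Popa \cite{Po95}, R\u adulescu \cite{Ra} and Popa--Shlyakhtenko \cite{PS}; see also \cite{SU,Dy02}. Weighted graphs similar to ours appear in \cite{DY}. Here the square has to be chosen so that it creates no new modular eigenvalue, and this is what the balancing condition allows. The construction yields free products with an additional component $\LF$. We remove that component in Lemma \ref{absorb}, a nontracial version of an observation of Dykema--R\u adulescu \cite[Theorem 6]{DR}. That lemma is the only place where we use the recent isomorphism of the free group factors \cite{OAI}, of which a second proof is given in \cite{Sh26}.

\tableofcontents

\section{Preliminaries}\label{prelim}

States are faithful and normal, and the algebras acting on bimodules are $\sigma$-finite. A subalgebra is \emph{with expectation} if it is the range of a faithful normal conditional expectation. By Takesaki's theorem, its relative commutant and its normalizer are then with expectation as well. The property survives cutting by a projection of the relative commutant \cite[Proposition 2.2]{HU}. Amenability passes to subalgebras with expectation. We write $\xi_\varphi$ for the vector representing $\varphi$ in the standard form.

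\subsection*{Coarse bimodules and free products}

A $P$-$Q$-bimodule is \emph{coarse} if it embeds in a multiple of $\rL^2(P)\otimes\rL^2(Q)$. The \emph{noncoarse part} of a bimodule is the orthogonal complement of its largest coarse subbimodule. It is respected by bimodule maps, and it does not change if the actions are twisted by automorphisms. We say that $H$ is \emph{with expectation} if the image of $P$ in $\cL(H)$ is. This passes to subbimodules, and to restrictions to subalgebras of $P$ with expectation.

\begin{lem}\label{nocoarse}
If $P$ is diffuse, a $P$-$Q$-bimodule $H$ with expectation has no nonzero coarse subbimodule.
\end{lem}

\begin{proof}
We may assume that $P$ acts faithfully. Let $E:\cL(H)\to P$ be the expectation, and suppose that $v:\rL^2(P)\otimes\rL^2(Q)\to H$ is a nonzero bimodule map. Then $\Phi(x)=E(v(x\otimes1)v^*)$ is a normal completely positive $P$-bimodular map $\mathbf B(\rL^2(P))\to P$, and $\Phi(1)$ is nonzero and central. Choose a nonzero central projection $z$ on which $\Phi(1)$ is invertible. Normalizing $\Phi$ gives a normal conditional expectation of $\mathbf B(z\rL^2(P))$ onto $Pz$. Then $Pz$ is atomic by \cite{To}, a contradiction.
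\end{proof}

Let $(N,\psi)=\ast_j(N_j,\psi_j)$ be any free product. Grouping reduced words by their first and last letters gives
\begin{equation}\label{fock}
{}_{N_k}\rL^2(N)_{N_j}\cong\delta_{kj}\rL^2(N_j)\oplus\big(\rL^2(N_k)\otimes Y_{kj}\otimes\rL^2(N_j)\big)
\end{equation}
for Hilbert spaces $Y_{kj}$. On the second summand, $\Delta_\psi^{\ri t}$ is a tensor product of three unitary groups. A bimodule of the form $K\otimes_{N_j}\rL^2(N)$ is called \emph{induced}. It contains $K=K\otimes_{N_j}\rL^2(N_j)$, which generates it as a right $N$-module. It is with expectation if $K$ is, because $N_j\subset N$ is. The next lemma is a bimodule form of a standard property of free products (compare \cite[Theorem 1.1]{IPP}).

\begin{lem}\label{induced}
Let $P$ be diffuse.
\begin{enumerate}
\item If the $P$-$N$-bimodule $H=\bigoplus_jK_j\otimes_{N_j}\rL^2(N)$ is with expectation, then $K_j$ is with expectation and is the noncoarse part of ${}_PH_{N_j}$.
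\item Let $K$ be a $P$-$N_j$-bimodule with expectation and $L$ a $P$-$N_k$-bimodule. Every bimodule map $K\otimes_{N_j}\rL^2(N)\to L\otimes_{N_k}\rL^2(N)$ is zero if $j\ne k$, and is of the form $s\otimes1$ for a bimodule map $s:K\to L$ if $j=k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $\cL(K_j)\otimes1$ lies between the image of $P$ and $\cL(K_j\otimes_{N_j}\rL^2(N))$, so $K_j$ is with expectation. It has no coarse part by Lemma \ref{nocoarse}, and $H\ominus K_j$ is coarse by \eqref{fock}.

(2) As a $P$-$N_j$-bimodule, the target is the sum of $\delta_{jk}L$ and a coarse bimodule. So the map sends $K$ into $\delta_{jk}L$, and it is determined by its restriction to $K$.
\end{proof}

In particular, subbimodules of an induced bimodule with expectation are induced. Taking $K=L=z\rL^2(N_j)$, we also get $S'\cap zNz\subset N_j$ for every diffuse $S\subset zN_jz$ with expectation. Hence a free product is a factor if one of its components is a diffuse factor.

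\subsection*{Modular structures}

Let $X$ be a right module over $(Q,\psi)$. A modular structure on $X$ is a continuous unitary group with $U_t(\xi y)=U_t(\xi)\sigma_t^\psi(y)$. By Connes's theorem on spatial derivatives \cite[\S IX.3]{Ta}, there is a unique faithful normal semifinite weight $\omega_X$ on $\cL(X)$ with $U_t=({\rm d}\omega_X/{\rm d}\psi^{\rm op})^{\ri t}$. Its modular group is $\Ad U_t$. We use the following standard properties.
\begin{itemize}
\item The weight of an invariant submodule is the restriction of $\omega_X$.
\item The weight of $(\rL^2(Q),\Delta_\psi^{\ri t})$ is $\psi$, and that of $(Z\otimes X,h^{\ri t}\otimes U_t)$ is $\Tr(h\,\cdot\,)\otimes\omega_X$.
\item If $Q=N_j\subset N$ as above, the weight of $(X\otimes_{N_j}\rL^2(N),U_t\otimes\Delta_\psi^{\ri t})$ restricts to $\omega_X$ on $\cL(X)\otimes1$.
\end{itemize}

Let $H$ be a nonzero equivariant bimodule between factors $(P,\varphi)$ and $(Q,\psi)$. By Haagerup's theorem \cite[\S IX.4]{Ta}, $\omega_H=\varphi\circ T_H$ for a unique faithful normal semifinite operator valued weight $T_H$. Every such operator valued weight arises in this way. In particular $d(H)=\omega_H(1)$. The conjugate $\overline H$ carries the modular structure $\overline\xi\mapsto\overline{U_t\xi}$, and $T_{\overline H}$ is the dual of $T_H$ in the sense of \cite{Ko}.

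When $d(H)<\infty$, the number $\Ind(H)$ is therefore Kosaki's index of the expectation $E=T_H/d(H)$. It is at least $1$, with equality exactly when $H$ is invertible. If it is finite, the Pimsner--Popa inequality $E(x)\ge\Ind(H)^{-1}x$ holds for $x\ge0$ \cite{BDH88}. In that case there are also equivariant bimodule maps
$$R:\rL^2(P)\to H\otimes_Q\overline H,\qquad \overline R:\rL^2(Q)\to\overline H\otimes_PH$$
that solve the conjugate equations and satisfy
\begin{equation}\label{conj}
R^*(y\otimes1)R=T_H(y),\qquad \overline R^{\,*}(y\otimes1)\overline R=T_{\overline H}(y).
\end{equation}
This is Longo's description of finite index expectations \cite{Lo90}; see also \cite{BDH14,Gi}. Under the identification $H\otimes_Q\overline H=\rL^2(\cL(H))$, the map $R$ is $x\xi_\varphi\mapsto x\xi_{\omega_H}$, and similarly for $\overline R$.

\begin{lem}\label{basis}
Let $X$ be an equivariant right $Q$-module generated by eigenvectors. Then
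$$X\cong\bigoplus_kp_k\rL^2(Q),\qquad U_t=\bigoplus_k\lambda_k^{\ri t}\Delta_\psi^{\ri t},$$
with projections $p_k\in Q^\psi$. Let $\Lambda\subset\R_+^*$ be a group containing the eigenvalues of $\Delta_\psi$, and $c$ a coset of $\Lambda$. The projection $q(c)$ onto the submodule generated by the eigenvectors with eigenvalue in $c$ is the projection onto the summands with $\lambda_k\in c$.
\end{lem}

\begin{proof}
Let $\xi$ be an eigenvector with eigenvalue $\lambda$. The functional $y\mapsto\langle\xi y,\xi\rangle$ is $\sigma^\psi$-invariant, so its representing vector $\eta\in\rL^2(Q)$ is fixed by $\Delta_\psi^{\ri t}$. The map $\eta y\mapsto\xi y$ identifies $\overline{\xi Q}$ with $p\rL^2(Q)$ for some $p\in Q^\psi$, and $U_t$ with $\lambda^{\ri t}\Delta_\psi^{\ri t}$. Take a maximal orthogonal family of such submodules. Its orthogonal complement is invariant and generated by the projections of eigenvectors, so it is zero. Finally, the eigenvalues of the $k$-th summand lie in $\lambda_k\Lambda$.
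\end{proof}

For $X=\rL^2(Q)$, the proof shows that every eigenvalue $\lambda$ of $\Delta_\psi$ is realized by a nonzero partial isometry $v\in Q$ with $\sigma_t^\psi(v)=\lambda^{\ri t}v$. We say that $v$ has eigenvalue $\lambda$. We will also use that the tensor product of a representation of $\R$ without eigenvectors and any other representation has no eigenvectors.

\section{Structure of finite index bimodules over free products}\label{structure}

In this section, $N=\ast_j(N_j,\psi_j)$ is a free product of diffuse factors over an arbitrary nonempty index set. We first put the results of \cite{HU} in the form that we need.

\begin{prop}\label{seed}
Let $H$ be a nonzero right $N$-module, and $S\subset\cL=\cL(H)$ a diffuse finite subalgebra with expectation. Assume one of the following:
\begin{itemize}
\item[(a)] $S'\cap\cL$ is not amenable;
\item[(b)] $S$ is amenable, $S'\cap\cL\subset S$ and $\cN_\cL(S)''$ is not amenable;
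\item[(c)] $S$ has relative property (T) inside a finite subalgebra of $\cL$ with expectation.
\end{itemize}
Then ${}_SH_N$ has a nonzero induced subbimodule.
\end{prop}

\begin{proof}
Add a type ${\rm III}$ factor $N_0$ as a new component. Put $N^+=N\ast N_0$ and $H^+=H\otimes_N\rL^2(N^+)$. The inclusion $\cL\subset\cL(H^+)$ is with expectation, and $S'\cap\cL(H^+)=S'\cap\cL$ by Lemma \ref{induced}. So the hypothesis also holds for $S\subset\cL(H^+)$. Since $N^+$ is a type ${\rm III}$ factor and $\cL(H^+)$ is $\sigma$-finite, we may identify $H^+=\rL^2(N^+)$ and $\cL(H^+)=N^+$.

Theorems 4.4, 4.6 and 4.8 of \cite{HU} state that a finite subalgebra with expectation of a free product of factors, satisfying (a), (b) or (c) respectively, embeds with expectation into a component. By \cite[Theorem 2.4(2)]{HU}, this provides an index $j$, an $S$-$N_j$-bimodule $K$ with expectation, and a nonzero bimodule map $K\otimes_{N_j}\rL^2(N^+)\to H^+$.

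Apply Lemma \ref{induced}(2) to the decomposition $N^+=N\ast N_0$. It shows that $j\ne0$, and that the map comes from a nonzero map $K\otimes_{N_j}\rL^2(N)\to H$. The support of the latter is induced and is isomorphic to a subbimodule of $H$.
\end{proof}

\begin{thm}\label{decomposition}
Let $P\in\cC$ be a component of a free product $M$, and let $H$ be a nonzero finite index $M$-$N$-bimodule. Denote by $K_j$ the noncoarse part of ${}_PH_{N_j}$. Then $K_j$ is with expectation, and
$${}_PH_N=\bigoplus_jK_j\otimes_{N_j}\rL^2(N).$$
\end{thm}

\begin{proof}
Take $S\subset P_0=zPz$ as in the definition of $\cC$, and put $\cL=\cL(zH)$. There is an expectation $E:\cL\to zMz$ with $E(x)\ge\kappa x$ for some $\kappa>0$ and all $x\ge0$. In particular, $P_0\subset\cL$ is with expectation.

\emph{Step 1: ${}_S(zH)_N$ is a direct sum of induced bimodules.} Consider the projections of $S'\cap\cL$ whose range is induced. They form a set closed under subprojections, under equivalence and under conjugation by $\cN_\cL(S)$. The sum of a maximal orthogonal family in this set is therefore the supremum of the set. Call it $1-e$. Then $e$ commutes with $\cN_\cL(S)$, and $ezH$ has no nonzero induced subbimodule. Suppose that $e\ne0$.

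In case (S)(a), $(S'\cap P_0)e$ is a nonamenable subalgebra with expectation of $(Se)'\cap e\cL e$. In case (S)(c), $Se$ has relative property (T) inside $\cN_{P_0}(S)''e$ \cite[Proposition 4.7]{Po01}, and the latter is finite and with expectation. In both cases, Proposition \ref{seed} gives a contradiction.

In case (S)(b), put $C=S'\cap\cL$. Then $E$ maps $C$ into $S'\cap zMz=S'\cap P_0=\cZ(S)$, which is central in $C$. For a projection $p\in C$, let $s(p)$ be the smallest projection of $\cZ(S)$ above $p$. Cutting $E(p)\ge\kappa p$ by spectral projections of $E(p)$ gives $E(p)\ge\kappa s(p)$. Equivalent projections have the same $s(p)$. So $C$ contains at most $1/\kappa$ nonzero orthogonal equivalent projections, and is a finite direct sum of matrix algebras over its center.

Compose a trace on $S$ with an expectation $\cL\to S$. The modular group of this state leaves $S_1=S\vee C$ invariant and fixes $S\vee\cZ(C)$ pointwise. It follows that $S_1$ is diffuse, finite, amenable and with expectation. It contains its relative commutant and is normalized by $\cN_{P_0}(S)$. Thus $S_1e\subset e\cL e$ satisfies condition (b) of Proposition \ref{seed}, again a contradiction.

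\emph{Step 2: passing from $S$ to $P$.} Write ${}_S(zH)_N=\bigoplus_jL_j\otimes_{N_j}\rL^2(N)$ with $L_j\subset zH$. Let $Q\supset S$ be the von Neumann algebra of all $x\in P_0$ such that $x$ and $x^*$ preserve every $L_j$. Each $x\in Q$ acts as $\bigoplus_jx|_{L_j}\otimes1$, since these two right module maps agree on the $L_j$. So the decomposition is one of $Q$-$N$-bimodules.

Let $S_2\subset Q$ be diffuse and with expectation in $P_0$. By Lemma \ref{induced}(1), $L_j$ is the noncoarse part of ${}_{S_2}(zH)_{N_j}$. Hence $\cN_{P_0}(S_2)$ preserves $L_j$ and is contained in $Q$. Condition (G) gives $Q=P_0$.

Finally, ${}_PH_N\cong\rL^2(P)z\otimes_{P_0}zH$ is a direct sum of induced bimodules, and Lemma \ref{induced}(1) identifies the inducing bimodules.
\end{proof}

\begin{prop}\label{class}
Every anti-freely decomposable factor $P$ belongs to $\cC$.
\end{prop}

\begin{proof}
In cases (iii) and (iv), take $z=1$ and let $S$ be the given regular subalgebra. In case (iii) it is diffuse because $P$ is not of type ${\rm I}$.

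In case (i), write $P=P_1\ovt P_2$ with diffuse factors $P_k$ and $P_2$ nonamenable. Choose diffuse abelian subalgebras $A_k\subset P_k$ with expectation \cite[Theorem 11.1]{HS}, and put $S=A_1$. Condition (S)(a) holds. An algebra $Q$ as in (G) contains $A_1'\cap P\supset P_2$, and then $A_2'\cap P\supset P_1$.

In case (ii), \cite[Theorem 3.1]{HU} provides decreasing diffuse abelian subalgebras $A_n$ with expectation such that the $A_n'\cap P$ generate $P$. For some $n$ and some nonzero central projection $z$ of $A_n'\cap P$, the algebra $(A_n'\cap P)z$ has no amenable direct summand. Put $S=A_nz$. An algebra $Q$ as in (G) contains $A_mz$, and hence $z(A_m'\cap P)z$, for all $m\ge n$. So $Q=zPz$.
\end{proof}

\section{Construction of finite index inclusions}\label{construction}

In this section, $I$ and $J$ are countable, and $M_i,N_j$ are \emph{arbitrary} diffuse factors with separable predual. Put
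$$\wM=\ast_{i\in I}(M_i,\varphi_i)\ast\LF,\qquad A=\bigoplus_{i\in I}M_i,$$
and define $\wN$ and $B$ in the same way from the $N_j$. We give $A$ the weight $\sum_i\varphi_i$ and write $1_i$ for the unit of $M_i$ in $A$. An equivariant right $A$-module is a direct sum of equivariant right $M_i$-modules.

\subsection*{Operator valued circular families}

Let $P$ have separable predual and a faithful normal semifinite weight $\Phi$. An \emph{edge} is a triple $e=(p_e,p'_e,\lambda_e)$, where $p_e,p'_e\in P^\Phi$ are nonzero projections of finite weight and $\lambda_e>0$. For a countable family $\cE$ of edges, let $\Gamma(P,\cE)$ be Shlyakhtenko's algebra \cite{Sh99} generated by $P$ and a $P$-valued circular family $c_e=p_ec_ep'_e$ with covariance
$$E(c_exc_f)=0,\quad E(c_e^*xc_f)=\delta_{ef}\Phi(p_exp_e)p'_e,\quad E(c_exc_f^*)=\delta_{ef}\lambda_e\Phi(p'_exp'_e)p_e.$$
Here $E$ is a normal conditional expectation onto $P$ with faithful GNS representation. Its moments are sums of nested covariances over noncrossing pairings, and they determine the algebra.

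If $P_0\subset P$ contains all $p_e,p'_e$ and has a $\Phi$-preserving expectation, then $\Gamma(P,\cE)=P\ast_{P_0}\Gamma(P_0,\cE)$. The algebra $\Gamma(\C,\cE)$ is a free Araki--Woods algebra with its faithful state \cite{Sh97}. Infinitely many copies of $(1,1,1)$ give $\LF$.

The following two operations only change the generators, as one checks on the covariances.
\begin{itemize}
\item \emph{Cutting.} If $p=\sum_kp_k$ and $p'=\sum_lp'_l$ in $P^\Phi$, replace $(p,p',\lambda)$ by the edges $(p_k,p'_l,\lambda)$. The new generators are $p_kc\,p'_l$.
\item \emph{Moving.} Let $u,v\in P$ be partial isometries with eigenvalues $\mu,\nu$ and with $u^*u=p$, $v^*v=p'$. Replace $(p,p',\lambda)$ by $(uu^*,vv^*,\lambda\mu/\nu)$. The new generator is $\mu^{1/2}ucv^*$.
\end{itemize}
Say that $\cE$ is \emph{subordinate} to $\cE'$ if each edge of $\cE$ can be cut into pieces, each of which can be moved to a piece of an edge of $\cE'$.

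\begin{lem}\label{swindle}
Suppose that every edge of $\cE$ and of $\cE'$ is repeated infinitely often, and that each family is subordinate to the other. Then there is an isomorphism $\Gamma(P,\cE)\cong\Gamma(P,\cE')$ that is the identity on $P$ and preserves the expectations.
\end{lem}

\begin{proof}
Write $\sim$ for the equivalence relation generated by cutting and moving, performed on any number of edges at once. Using a different edge of $\cE'$ for each piece of $\cE$, we get $\cE'\sim\cE\sqcup\cE''$ for some $\cE''$. Since $\cE\sqcup\cE=\cE$, this gives $\cE\sqcup\cE'\sim\cE'$. By symmetry, $\cE\sqcup\cE'\sim\cE$.
\end{proof}

\subsection*{Identification of an amalgamated free product}

A nonzero equivariant right $A$-module $X$ is \emph{pure} if $\omega_X(1)<\infty$ and $X$ is generated by eigenvectors whose eigenvalues lie in a single coset of $\Lambda_\varphi$. The \emph{standard} modules are the pure modules
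$$\big(\rL^2(M_i)\oplus\rL^2(M_{i'}),\ \Delta_{\varphi_i}^{\ri t}\oplus\lambda^{\ri t}\Delta_{\varphi_{i'}}^{\ri t}\big),\qquad i,i'\in I,\ \lambda\in\Lambda_\varphi.$$
There are countably many of them. We use the same terms for $B$, with $\Lambda_\psi$.

\begin{prop}\label{identify}
Let $(X_v)_{v\in\cV}$ be a countable family of pure right $A$-modules that includes all standard ones. Put $X=\bigoplus_vX_v$ and $\cA=\cL(X)$. Let $D=\ell^\infty(\cV)\subset\cA$, with the $\omega_X$-preserving expectation, and let
$$\widehat\cA=\cA\ast_D(D\ovt\LF).$$
Then there is an invertible $\widehat\cA$-$\wM$-bimodule $Z$ with
$${}_\cA Z_{\wM}\cong\bigoplus_{i\in I}X1_i\otimes_{M_i}\rL^2(\wM).$$
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_\varphi$, and let $p_v$ be the projection onto $X_v$. In the following families of edges, every edge is repeated infinitely often:
$$\cE_\cV=\{(p_v,p_v,1)\}_{v},\qquad \cE_A=\{(1_i,1_{i'},\lambda)\}_{i,i'\in I,\,\lambda\in\Lambda},\qquad \cE_\Lambda=\{(1,1,\lambda)\}_{\lambda\in\Lambda}.$$

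\emph{Step 1: $\widehat\cA$ has a full corner isomorphic to $\Gamma(A,\cE_A)$.} Multiplying the modular structure of $X_v$ by a character does not change the expectation onto $D$. So we may assume that all eigenvalues of $X$ lie in $\Lambda$. The first summands of the standard modules with $i=i'$ and $\lambda=1$ form a copy of $\rL^2(A)$ in $X$. Its projection $f$ has central support $1$ in $\cA$, and $f\cA f=A$. We can thus regard $\cE_A$ as a family of edges of $(\cA,\omega_X)$.

We have $\widehat\cA=\Gamma(\cA,\cE_\cV)$. By Lemma \ref{basis}, $p_v=\sum_ku_ku_k^*$, where $u_k\in\cA$ are partial isometries with eigenvalues in $\Lambda$ and $u_k^*u_k\le1_{i_k}$. Hence $\cE_\cV$ is subordinate to $\cE_A$. Conversely, the two summands of the standard module attached to $(i,i',\lambda)$ let us move $(1_i,1_{i'},\lambda)$ to a piece of an edge $(p_v,p_v,1)$. By Lemma \ref{swindle}, $\widehat\cA\cong\Gamma(\cA,\cE_A)$. The generators of the latter are supported under $f$, so $f\widehat\cA f\cong\Gamma(A,\cE_A)$, identically on $A$.

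\emph{Step 2: $\Gamma(A,\cE_A)\cong\Gamma(\wM,\cE_\Lambda)\ovt\mathbf B(\ell^2(I))$, with $A$ embedded diagonally.} Put $M_I=\ast_iM_i$. Index the generators $y_e$ of $\Gamma(M_I,\cE_\Lambda)$ by $e=(i,i',\lambda,n)$ in $I\times I\times\Lambda\times\N$. The moment formula shows that the diagonal copy of $A$ and the elements $y_e\otimes e_{ii'}$ generate a copy of $\Gamma(A,\cE_A)$ inside $\Gamma(M_I,\cE_\Lambda)\ovt\mathbf B(\ell^2(I))$.

Fix $o\in I$ and put $u_o=1$. For $i\ne o$, let $y_{(o,i,1,1)}=u_ib_i$ be the polar decomposition. By Voiculescu's theorem \cite{VDN}, $u_i$ is a Haar unitary free from $b_i$, and $b_i$ has no atoms. Conjugation by $\sum_iu_i\otimes e_{ii}$ carries our copy of $\Gamma(A,\cE_A)$ onto $G\ovt\mathbf B(\ell^2(I))$. Here $G$ is generated by the algebras $u_iM_iu_i^*$, the elements $u_ib_iu_i^*$, and the elements $u_iy_eu_{i'}^*$ for the remaining indices $e$.

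The first two collections are free, because alternating products of centered elements are reduced words. They generate $M_I\ast\rL(\mathbf F_{|I|-1})$. The third collection is obtained from the remaining $y_e$ by moving. It is therefore a circular family of the same kind over the algebra generated by $M_I$ and all $u_i,b_i$, and in particular it is free from that algebra. Since $\Gamma(\C,\cE_\Lambda)$ has $\LF$ as a free component, we get
$$G\cong M_I\ast\rL(\mathbf F_{|I|-1})\ast\Gamma(\C,\cE_\Lambda)\cong\Gamma(\wM,\cE_\Lambda),$$
with $u_ixu_i^*\mapsto x$ for $x\in M_i$.

\emph{Step 3: $\Gamma(\wM,\cE_\Lambda)\cong\wM$, identically on $M_I$.} The centralizer of the free product state on $\wM$ is a factor, because $\LF'\cap\wM=\C$. Let $\lambda\in\Lambda$. Multiply suitable centered eigenoperators of the $M_i$, separated by a Haar unitary of $\LF$. This gives a nonzero element, and hence a nonzero partial isometry, with eigenvalue $\lambda^{-1}$. By factoriality of the centralizer, there are such partial isometries $v_k$ with $\sum_kv_k^*v_k=1$.

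So $(1,1,\lambda)$ can be cut and moved to the edges $(v_kv_k^*,1,1)$. Lemma \ref{swindle} gives $\Gamma(\wM,\cE_\Lambda)\cong\wM\ast\LF$, which is isomorphic to $\wM$ identically on $M_I$.

The three steps make $Z_0=\bigoplus_i\rL^2(\wM)$ an invertible $f\widehat\cA f$-$\wM$-bimodule on which $A$ acts diagonally. Put $Z=\rL^2(\widehat\cA)f\otimes_{f\widehat\cA f}Z_0$. The $\cA$-$\wM$-bimodules $Z$ and $X\otimes_AZ_0$ have the same corner under $f$. Since $f$ has central support $1$ in $\cA$, they are isomorphic.
\end{proof}

\subsection*{A commuting square of type I algebras}

Fix a balanced matrix $(K_{ij})$. Let $r,\overline r$ be the functions attached to it and to its conjugate transpose, and put $d=\sum_cr(c)$ and $\overline d=\sum_c\overline r(c)$. Each $K_{ij}$ has finite index. Let $\cK=\bigoplus_{ij}K_{ij}$, an $A$-$B$-bimodule. Summing the maps in \eqref{conj} gives equivariant solutions $R,\overline R$ of the conjugate equations for $\cK$, with $R^*R=d$ and $\overline R^{\,*}\overline R=\overline d$.

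For a right $A$-module $X$, put $X^+=X\otimes_A\cK$ and
$$T_X:\cL(X^+)\to\cL(X),\qquad T_X(y)=(1\otimes R^*)(y\otimes1)(1\otimes R).$$
For a right $B$-module $Y$, define $Y^+=Y\otimes_B\overline\cK$ and $T_Y$ using $\overline R$. A module map $s:Y\to X^+$ has a Frobenius transpose
$$s^\bullet=(s^*\otimes1)(1\otimes R):X\to Y^+,$$
and likewise with $A$ and $B$ exchanged. Transposition preserves equivariance, and
\begin{equation}\label{frob}
s^{\bullet\bullet}=s,\qquad (s_1^\bullet)^*s_2^\bullet=T_X(s_1s_2^*),\qquad ((a\otimes1)s)^\bullet=s^\bullet a^*.
\end{equation}
The first identity is a conjugate equation, and the other two are immediate.

Suppose that $X$ is pure, with eigenvalues in $\lambda\Lambda_\varphi$, and decompose it as in Lemma \ref{basis}. Then $X^+=\bigoplus_kp_k\cK$, and $T_X$ acts entrywise. So $X^+$ is generated by eigenvectors and $\omega_{X^+}=\omega_X\circ T_X$. Moreover, the $\Lambda_\varphi$-invariance of $r$ gives
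\begin{equation}\label{scalar}
T_X(q(c))=\bigoplus_kr(c/\lambda_k)p_k=r(c/\lambda)1\qquad(c\in\R_+^*/\Lambda_\psi).
\end{equation}
The same holds for pure $B$-modules.

\begin{lem}\label{forest}
There is a countable, locally finite bipartite graph on a set $\cV_A\sqcup\cV_B$, without isolated vertices, with the following data.
\begin{itemize}
\item Each $v\in\cV_A$ (resp.\ $\cV_B$) carries a pure right $A$-module (resp.\ $B$-module) $X_v$, and all standard modules occur.
\item For adjacent $v,w$, there are an equivariant isometric module map $s_{vw}:X_w\to X_v^+$ and a number $\alpha_{vw}>0$ such that
$$\sum_{w\sim v}s_{vw}s_{vw}^*=1,\qquad s_{vw}^\bullet=\alpha_{vw}^{1/2}s_{wv}.$$
\end{itemize}
\end{lem}

\begin{proof}
We grow a tree from each standard module. Every vertex $w$ other than a root will come with a parent $v$ and an equivariant isometry $s_{vw}$ such that $T_{X_v}(s_{vw}s_{vw}^*)$ is a scalar $\alpha_{vw}>0$.

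Given such a vertex $w$, put $s_{wv}=\alpha_{vw}^{-1/2}s_{vw}^\bullet$ and $\alpha_{wv}=\alpha_{vw}^{-1}$. By \eqref{frob}, $s_{wv}$ is an equivariant isometry, and its range projection $e$ satisfies $T_{X_w}(e)=\alpha_{wv}1$. Since $X_v$ is pure, $e$ lies under a single projection $q(c)$ of $X_w^+$. If $w$ is a root, put $e=0$.

The children of $w$ are the nonzero modules $q(c)(1-e)X_w^+$, with their inclusion maps. They are pure. By \eqref{scalar} and the faithfulness of $T_{X_w}$, there is a finite number of them, and the projection onto each is sent by $T_{X_w}$ to a positive scalar. So the construction continues. No vertex is isolated, since $T_{X_w}(1)\ne0$.
\end{proof}

\begin{thm}\label{realize}
For every balanced matrix $(K_{ij})$, there is an equivariant $\wM$-$\wN$-bimodule $H$ with $\Ind(H)=d\,\overline d$ and $H_{ij}\cong K_{ij}$ as bimodules for all $i,j$.
\end{thm}

\begin{proof}
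Take the data of Lemma \ref{forest}. Put $X=\bigoplus_{v\in\cV_A}X_v$ and
$$\cA=\cL(X)\subset\cB=\cL(X^+),\qquad E=T_X/d,\qquad\omega=\omega_{X^+}.$$
Then $E:\cB\to\cA$ is an $\omega$-preserving expectation. For $w\in\cV_B$ and $v,v'\sim w$, the operators $e^w_{vv'}=s_{vw}s_{v'w}^*$ are matrix units of finite weight in the centralizer of $\omega$. They generate an atomic algebra $C\subset\cB$, which contains $D=\ell^\infty(\cV_A)$. Let $E_C$ and $E_D$ be the $\omega$-preserving expectations.

\emph{Step 1: the commuting square.} By \eqref{frob},
\begin{equation}\label{units}
T_X(e^w_{vv'})=(\alpha_{vw}\alpha_{v'w})^{1/2}s_{wv}^*s_{wv'}=\delta_{vv'}\alpha_{vw}p_v.
\end{equation}
Thus $E(C)=D$, and consequently $E_C|_\cA=E_D|_\cA$. Similarly, $\sum_{v\sim w}\alpha_{wv}=T_{X_w}(1)=\overline d$ for $w\in\cV_B$.

Let $x:X_w\to X_v^+$ be any module map. Expand $x^\bullet$ along the decomposition of $X_w^+$, as $x^\bullet=\sum_{v'\sim w}s_{v'w}^\bullet a_{v'}^*$ with module maps $a_{v'}:X_{v'}\to X_v$. Then \eqref{frob} gives $x=\sum_{v'}(a_{v'}\otimes1)s_{v'w}$. The operators $xs_{v''w}^*$ span a $\sigma$-weakly dense subspace of $\cB$. Hence so does $\cA C$.

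\emph{Step 2: the inclusion.} Put
$$\widehat\cB=\cB\ast_C(C\ovt\LF),\qquad\widehat\cA=\cA\vee\LF\subset\widehat\cB,$$
and let $\widehat E_C$ be the canonical expectation of $\widehat\cB$ onto $C$. Because $E_C|_\cA=E_D|_\cA$, reduced words in $\cA$ and $D\ovt\LF$ over $D$ are also reduced over $C$. So $\widehat\cA=\cA\ast_D(D\ovt\LF)$ and $\widehat E_C(\widehat\cA)=D$.

The weight $\omega\circ\widehat E_C$ is semifinite on $\widehat\cA$. Its modular group preserves $\cA$ and fixes $\LF$. By Takesaki's theorem, there is an expectation $\widehat E:\widehat\cB\to\widehat\cA$ preserving this weight. Since $\widehat E_C(\widehat\cA)=D$, it agrees with $E_D$, and hence with $E$, on $C$.

The $\sigma$-weakly closed span of $\widehat\cA C$ contains $\cB$. It is stable under right multiplication by $C$, by $\cA$ (as $C\cA\subset\cB$) and by $\LF$ (which commutes with $C$). So it equals $\widehat\cB$. Taking adjoints and using \eqref{units}, we see that the elements $m=(d/\alpha_{v'w})^{1/2}e^w_{vv'}$ form an orthonormal Pimsner--Popa basis for $\widehat E$. Its index is therefore
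$$\sum_mmm^*=d\sum_{w}\sum_{v\sim w}\Big(\sum_{v'\sim w}\alpha_{wv'}\Big)e^w_{vv}=d\,\overline d.$$

\emph{Step 3: the bimodule.} Let $Z$ be the invertible $\widehat\cA$-$\wM$-bimodule of Proposition \ref{identify}. Choose a neighbor $v(w)$ of each $w\in\cV_B$, and put $g=\sum_we^w_{v(w)v(w)}$. This projection has central support $1$ in $C$, and
$$g\cB g=\cL\Big(\bigoplus_{w\in\cV_B}X_w\Big),\quad gCg=\ell^\infty(\cV_B),\quad g\widehat\cB g=g\cB g\ast_{gCg}(gCg\ovt\LF).$$
Apply Proposition \ref{identify} to this corner, and amplify as at the end of its proof. We obtain an invertible $\widehat\cB$-$\wN$-bimodule $W$ with
$${}_\cB W_{\wN}\cong\bigoplus_jX^+1_j\otimes_{N_j}\rL^2(\wN).$$

Put $H=\overline Z\otimes_{\widehat\cA}W$. The index is invariant under Morita equivalence, so $\widehat E$ gives $H$ a modular structure of index $d\,\overline d$. Let $f_i\in\cA$ be the projection onto a summand $\rL^2(M_i)$ of $X$, so that $f_i\cA f_i=M_i$. Then $f_iZ\cong\rL^2(\wM)$ as an $M_i$-$\wM$-bimodule. Hence
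$${}_{M_i}H_{\wN}\cong f_iZ\otimes_{\wM}\overline Z\otimes_{\widehat\cA}W\cong f_iW\cong\bigoplus_jK_{ij}\otimes_{N_j}\rL^2(\wN).$$
By Lemma \ref{induced}(1), $H_{ij}\cong K_{ij}$.
\end{proof}

\subsection*{Absorption of the free group factor}

We use the theorem of \cite{OAI,Sh26} that $\rL(\mathbf F_2)\cong\rL(\mathbf F_3)$. By the alternative of Dykema and R\u adulescu \cite{Dy94,Ra}, it implies that all interpolated free group factors, including $\LF$, are isomorphic.

\begin{lem}\label{absorb}
Let $M=\ast_{i\in I}(M_i,\varphi_i)$. Assume that $M_1^{\varphi_1}$ is diffuse and $M_2^{\varphi_2}\ne\C1$, for two distinct indices $1,2\in I$. Then there is an isomorphism $M\to\wM$ whose restriction to each $M_i$ is conjugation by a unitary of $\wM$.
\end{lem}

\begin{proof}
Choose $C_2\cong\C^2$ in $M_2^{\varphi_2}$. Choose $C_1\cong\C^n$ in $M_1^{\varphi_1}$ with uniform weights, where $n\ge3$ and $1/n$ is smaller than both weights of $C_2$. Then $P=C_1\ast C_2$ is an interpolated free group factor \cite{Dy93}, and so is $\widetilde P=P\ast\LF$. Let $\theta:P\to\widetilde P$ be an isomorphism. Since $\theta$ preserves the trace, there are unitaries $u_k\in\widetilde P$ with $\theta|_{C_k}=\Ad u_k$ for $k=1,2$.

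Put $G_k=M_k\ast_{C_k}P$ and $\widetilde G_k=M_k\ast_{C_k}\widetilde P$. The isomorphism $\Ad u_k^*\circ\theta$ fixes $C_k$, so it extends by the identity of $M_k$ to an isomorphism $G_k\to\widetilde G_k$. Composing with $\Ad u_k$ gives $\theta_k:G_k\to\widetilde G_k$. This map extends $\theta$, equals $\Ad u_k$ on $M_k$, and intertwines the expectations onto $P$ and $\widetilde P$. By associativity of free products,
$$M_1\ast M_2=G_1\ast_PG_2,\qquad M_1\ast M_2\ast\LF=\widetilde G_1\ast_{\widetilde P}\widetilde G_2.$$
So $\theta_1$ and $\theta_2$ define a state preserving isomorphism between these two algebras. Extend it by the identity on the other components.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection*{Proof of item (1)}

Apply Theorem \ref{decomposition} to $M_i\subset M$, counting the amenable factors of $F_N$ among the components of $N$. These contribute nothing, because the nonamenable factor $M_i$ does not embed with expectation in an amplification of an amenable factor. This gives the first decomposition. The same argument for $\overline H$, whose noncoarse parts are the $\overline{H_{ij}}$, gives the second.

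The modular groups of $\varphi$ and $\psi$ preserve $M_i$ and $N_j$, so $U_t$ preserves $H_{ij}$. This makes $H_{ij}$ equivariant. In the first decomposition we have $U_t=\bigoplus_jU_t|_{H_{ij}}\otimes\Delta_\psi^{\ri t}$, since the two sides differ by a right module map that is the identity on each $H_{ij}$. Hence
\begin{equation}\label{weights}
\omega_H(y\otimes1)=\omega_{H_{ij}}(y)\qquad(y\in\cL(H_{ij})_+).
\end{equation}
Taking $y=1$ gives $\sum_jd(H_{ij})=d(H)$. The other sum follows by symmetry.

In particular, every $H_{ij}$ has finite index, and no row or column is zero. Moreover,
\begin{equation}\label{bound}
\sum_j\Ind(H_{ij})\le d(\overline H)\sum_jd(H_{ij})=\Ind(H).
\end{equation}
So each row, and likewise each column, has at most $\Ind(H)$ nonzero entries. This proves the inequalities between $|I|$ and $|J|$. \qed

\medskip

The next lemma is the step where the states are compared.

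\begin{lem}\label{eigen}
In the situation of item (1), assume that $|I|\ge2$, or that $F_M=\LF$ with its trace. Then every $H_{ij}$ is generated by eigenvectors as a right $N_j$-module.
\end{lem}

\begin{proof}
Fix $i$ and $j$. If $|I|\ge2$, choose $i'\ne i$ and put $u=1$. Otherwise put $i'=i$ and let $u\in\LF$ be a Haar unitary. In both cases $u\in M^\varphi$, and the second decomposition in item (1) shows that $uH_{i'j}\perp H_{ij}$.

Let $K\subset H_{ij}$ be the orthogonal complement of the submodule generated by the eigenvectors. It is an invariant submodule without eigenvectors. Let $e\in\cL(H)$ be the projection onto $K\otimes_{N_j}\rL^2(N)$. The spaces $uH_{i'j'}$, $j'\in J$, generate $H$ as a right $N$-module. So it suffices to show that the restriction $s$ of $e$ to each $uH_{i'j'}$ vanishes.

The map $s$ is equivariant and right $N_{j'}$-linear. If $j'=j$, its range is orthogonal to $K$. By \eqref{fock}, $s$ therefore takes its values in
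$$Z\otimes\rL^2(N_{j'}),\qquad Z=K\otimes Y_{jj'}.$$
On this space $U_t=h^{\ri t}\otimes\Delta_{\psi_{j'}}^{\ri t}$, where $h$ has no eigenvectors.

Let $p\in\mathbf B(Z)\ovt N_{j'}$ be the range projection of $s$. By polar decomposition, the range of $p$ is equivariantly isomorphic to a submodule of $H_{i'j'}$, so it has finite weight. Thus $a=(\id\otimes\psi_{j'})(p)$ is positive, commutes with $h^{\ri t}$ and satisfies $\Tr(ha)<\infty$. The operator $a\,1_{[1/n,n]}(h)$ is then of trace class. Its eigenspaces for nonzero eigenvalues are finite dimensional and invariant under $h^{\ri t}$, so there are none. Hence $a=0$, and $s=0$.
\end{proof}

\subsection*{Proof of item (2)}

The isomorphism of Lemma \ref{absorb} is inner on each component. Transporting a bimodule through it changes neither the finiteness of the index nor the isomorphism classes of the $H_{ij}$. So we may assume that $M=\wM$ and $N=\wN$. Sufficiency is then Theorem \ref{realize}.

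For necessity, let $H$ be nonzero and equivariant with $\Ind(H)<\infty$. By Lemma \ref{eigen}, the $H_{ij}$, and hence $H$, are generated by eigenvectors as right modules. The eigenvalues of $\Delta_\psi$ lie in $\Lambda_\psi$, as one sees on reduced words. Lemma \ref{basis} thus gives a partition of unity $(q(c))_{c\in\R^*_+/\Lambda_\psi}$ in $\cL(H)$. For each $i$, the projections $\bigoplus_jq_{ij}(c)\otimes1$ also sum to $1$ and lie under the $q(c)$. So
$$q(c)=\bigoplus_jq_{ij}(c)\otimes1.$$

If $x\in M$ has eigenvalue $\lambda$, then $xq(c)=q(\lambda c)x$. In particular, $T_H(q(c))$ commutes with $\LF$, so it is a scalar $r(c)$. Applying $T_H$ to the same relation for $x\in M_i$ shows that $r$ is $\Lambda_\varphi$-invariant. We have $\sum_cr(c)=d(H)$. The Pimsner--Popa inequality gives $r(c)\ge d(H)/\Ind(H)$ whenever $q(c)\ne0$. So $r$ is nonzero and finitely supported.

Finally, \eqref{weights} gives, for every $x\in M_i$,
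$$\sum_j\varphi_i\big(x^*T_{H_{ij}}(q_{ij}(c))x\big)=\omega_H(x^*q(c)x)=r(c)\varphi_i(x^*x).$$
Hence $\sum_jT_{H_{ij}}(q_{ij}(c))=r(c)1$, and $(H_{ij})$ is right balanced. The same argument applies to $\overline H$. \qed

\subsection*{Proof of item (3)}

Let $\chi$ be an ergodic state on a factor $Q$. A nonzero partial isometry with eigenvalue $\lambda$ has its supports in $Q^\chi=\C1$, so it is unitary. This forces $\lambda=1$. Hence the only eigenvectors of $\Delta_\chi$ are the multiples of $\xi_\chi$. In particular, the free product states $\varphi$ and $\psi$ are ergodic.

By Lemma \ref{basis}, a right $Q$-module $X$ generated by eigenvectors is then of the form
\begin{equation}\label{ergodic}
X=V\otimes\rL^2(Q),\qquad U_t=h^{\ri t}\otimes\Delta_\chi^{\ri t},\qquad\omega_X(1)=\Tr(h),
\end{equation}
where $V$ is the closed span of the eigenvectors. For left modules the same holds, with total weight $\Tr(h^{-1})$.

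Let $H$ be a nonzero equivariant $M$-$N$-bimodule with $\Ind(H)<\infty$. By Lemma \ref{eigen}, $H$ and the $H_{ij}$ are generated by eigenvectors on both sides. Let $V_H$ and $V_{ij}$ be the closed spans of their eigenvectors. The space $V_H$ is finite dimensional, since $\Tr(h)\Tr(h^{-1})<\infty$. Item (1) and \eqref{ergodic} give
$$V_H=\bigoplus_jV_{ij}\ \text{ for every $i$},\qquad V_H=\bigoplus_iV_{ij}\ \text{ for every $j$}.$$
The numbers $\dim V_{ij}$ thus define a regular bipartite multigraph of finite degree. By the K\"onig--Hall matching theorem, there is a bijection $\alpha$ with $V_{i\alpha(i)}\ne0$ for all $i$.

The $V_{i\alpha(i)}$ are subrepresentations of $V_H$, so they fall into finitely many isomorphism classes. Let $V$ be the tensor product of one representative of each class. Tensoring $H_{i\alpha(i)}$ with the representatives of the other classes gives the required bimodule $K_i$.

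Conversely, suppose that $\alpha$, $V$ and the $K_i$ are given, and identify $J=I$ through $\alpha$. Writing $K_i=V\otimes\rL^2(N_i)$, we get embeddings $\pi_i:M_i\to\mathbf B(V)\otimes N_i$. We also have $K_i=\rL^2(M_i)\otimes V$ as a left module. Denoting centered parts by a circle, we deduce that
$$(\id\otimes\psi_i)(\pi_i(x))=\varphi_i(x)1,\qquad\overline{\operatorname{span}}\ \pi_i(M_i^\circ)V=V\otimes\rL^2(N_i)^\circ.$$

By the first identity, the algebras $\pi_i(M_i)$ are free in $\mathbf B(V)\otimes N$ with respect to the faithful state $\operatorname{tr}\otimes\psi$. So they generate a copy of $M$. This makes $H=V\otimes\rL^2(N)$ an $M$-$N$-bimodule, with modular structure $h^{\ri t}\otimes\Delta_\psi^{\ri t}$. By the second identity and induction on the length of reduced words, $V$ generates $H$ as a left $M$-module. Hence $\Ind(H)=\Tr(h)\Tr(h^{-1})<\infty$. \qed

\section{Further results}\label{further}

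\begin{proof}[Proof of the Corollary]
By \cite[Corollary 2.7]{Va}, there are nonamenable separable ${\rm II_1}$ factors $P,Q$ with Cartan subalgebras that are not virtually isomorphic, and whose finite index self-bimodules are all multiples of the trivial one. They belong to $\cC$.

Write $P=\mathbf M_2(\C)\otimes P^{1/2}$. Let $\varphi_\lambda$ be the tensor product of the state with density proportional to $\operatorname{diag}(1,\lambda)$ and the trace. Define $\psi_\lambda$ likewise. The centralizers are diffuse, so item (2) applies, with $\Lambda_\varphi=\Lambda_\psi=\lambda^{\mathbf Z}$. The free products are of type ${\rm III}_\lambda$ by \cite{Ue}.

A matrix of equivariant finite index bimodules between the components of $M_\lambda(a,b)$ and $M_\lambda(a',b')$ consists of an $a\times a'$ block for $P$ and a $b\times b'$ block for $Q$. Each entry is a multiple of the standard bimodule, with modular structure $k_{ij}^{\ri t}\otimes\Delta^{\ri t}$ for a positive invertible matrix $k_{ij}$. For such an entry, $T_{K_{ij}}(q_{ij}(c))$ is the sum of the eigenvalues of $k_{ij}$ lying in $c$. For the conjugate entry and $c^{-1}$, one gets the sum of their inverses.

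Suppose that the matrix is balanced, and fix $c=\mu\lambda^{\mathbf Z}$ with $r(c)\ne0$. Let $f,g\in\mathbf Z[x^{\pm1}]$ be the Laurent polynomials whose coefficient of $x^n$ is the total multiplicity of the eigenvalue $\mu\lambda^n$ in the first and in the second block respectively. Summing over rows and over columns gives
$$\frac{f(\lambda)}{g(\lambda)}=\frac ab,\qquad\frac{f(\lambda^{-1})}{g(\lambda^{-1})}=\frac{a'}{b'}.$$
So $bf-ag$ vanishes at $\lambda$ but not at $\lambda^{-1}$. Hence $\lambda$ is algebraic and $\lambda^{-1}$ is not a conjugate of it.

Conversely, assume this condition. The minimal polynomials of $\lambda$ and $\lambda^{-1}$ are coprime, so there is $u\in\mathbf Q[x]$ with $u(\lambda)=1$ and $u(\lambda^{-1})=0$. The polynomial
$$h=\frac{b'}{a'}\,u^2+\frac ba\,(1-u)^2$$
is positive on $\R$. By P\'olya's theorem, $(1+x)^nh$ has nonnegative coefficients for large $n$. So for a suitable positive integer $m$, both $g_0=m(1+x)^n$ and $f_0=hg_0$ have nonnegative integer coefficients. They satisfy
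$$a'f_0(\lambda)=b'g_0(\lambda),\qquad af_0(\lambda^{-1})=bg_0(\lambda^{-1}).$$
In every entry of the first block, give the eigenvalue $\lambda^l$ the multiplicity of $x^l$ in $f_0$. Do the same in the second block with $g_0$. The two identities say that this matrix is balanced.
\end{proof}

\begin{rem}\label{indexone}
Suppose that $M=N$, and apply item (1) to $H=\rL^2(M)$, which has index $1$. By \eqref{bound} and its analogue for columns, each row and each column has exactly one nonzero entry, and this entry is invertible. So there is a bijection $\alpha$ such that $M_i$ and $N_{\alpha(i)}$ are stably isomorphic.

If $M_i$ is of type ${\rm III}$, then $H_{i\alpha(i)}$ is given by an isomorphism $\theta:M_i\to N_{\alpha(i)}$. The first decomposition in item (1) is then a unitary $u\in M$ with $\theta=\Ad u|_{M_i}$. The index $\alpha(i)$ is unique, because $uM_iu^*=N_j$ forces $H_{ij}\ne0$. With Proposition \ref{class}, this recovers the Main Theorem of \cite{HU}.
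\end{rem}

\begin{rem}\label{tracial}
Suppose that all $\varphi_i$ and $\psi_j$ are traces. Modular structures then consist of bimodule maps, and $T_{K_{ij}}(q_{ij}(\{\mu\}))$ is $\mu$ times the right dimension of the $\mu$-eigenspace. Divide the balancing condition by $\mu$ and sum over $\mu$. It follows that $\sum_j\dim(K_{ij})_{N_j}$ is a finite nonzero constant independent of $i$, and likewise $\sum_i\dim{}_{M_i}(K_{ij})$ is one independent of $j$. Conversely, a matrix with these two properties is balanced for $U=1$.
\end{rem}

\begin{rem}\label{number}
Let $P\in\cC$ have separable predual, let $\chi$ be a state on $P$, and let $m,n\ge2$ be integers. The $m\times n$ matrix with all entries equal to $\rL^2(P)$ is balanced. So if $P^\chi$ is diffuse, $(P,\chi)^{\ast m}$ and $(P,\chi)^{\ast n}$ are virtually isomorphic. When $n=km$, we may keep only the entries with $j\equiv i \bmod m$. Theorem \ref{realize} and Lemma \ref{absorb} then give a bimodule of index $k$. Thus the inequalities in item (1) are optimal.

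If instead $\chi$ is ergodic, item (3) shows that $(P,\chi)^{\ast m}$ and $(P,\chi)^{\ast n}$ are virtually isomorphic only when $m=n$. Every type ${\rm III_1}$ factor with separable predual has ergodic states \cite{MV}. So item (2) is false without a hypothesis on the decompositions.
\end{rem}

\begin{rem}
The argument for case (i) of Proposition \ref{class} shows that $\cC$ also contains the graph products of nonamenable ${\rm II_1}$ factors over finite connected graphs with at least two vertices. Some of these are not anti-freely decomposable \cite[Section 9]{BCC}. We do not claim that $\cC$ contains all the ${\rm II_1}$ factors treated in \cite{Pe,Dr,DKE,TY}. However, the class enters the proof only through nonamenability and Theorem \ref{decomposition}. The Main Theorem therefore holds for any nonamenable components that satisfy the conclusion of that theorem.
\end{rem}

\end{document}
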